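\documentclass[reqno]{amsart}
\usepackage{amssymb,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\OO}{\mathcal{O}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Short proofs for the recursive tree with doubling events]{Short proofs of the limit theorems for the random recursive tree with doubling events}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bj\"ornberg and Mailler studied a tree that grows by uniform attachment, except that it is duplicated below a new root whenever its root is selected. We give short proofs of their two limit theorems, on the degree distribution and on the height profile. Both follow from a single one-step estimate for a statistic of the tree multiplied by a power of its size. The proofs also give a rate of convergence for the degrees, and show that the random shift shared by the heights of typical nodes is Gaussian, with standard deviation $(1-\log 2)/(1+\log 2)$.
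\end{abstract}

\maketitle

\section{Introduction}

\subsection{Model and motivation}

This paper is about the random recursive tree with doubling events, which was suggested by Bodini and analysed by Bj\"ornberg and Mailler~\cite{BM}. A doubling event changes the whole tree at once, and the proofs in~\cite{BM} are accordingly much longer than their counterparts for the ordinary random recursive tree. Our aim is to show that the doublings can be absorbed by weighting the tree with a suitable power of its size, after which the limit theorems reduce to a few Taylor expansions.

All trees are finite and rooted, and the root is denoted by $\varnothing$. We write $|\tau|$ for the number of nodes of a tree $\tau$. For a node $v\in\tau$, we write $|v|$ for its height (its distance to the root) and $d(v)$ for its number of children. We use two operations on trees:
\begin{itemize}
\item for $v\in\tau$, the tree $\tau^v$ is obtained by giving $v$ one new child, so that $|\tau^v|=|\tau|+1$;
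\item the tree $\tau^*$ consists of a new root with two children, each of which is the root of a copy of $\tau$, so that $|\tau^*|=2|\tau|+1$.
\end{itemize}
The model is the Markov chain $(\tau_n)_{n\geq0}$ that starts from $\tau_0=\{\varnothing\}$ and evolves as follows. Given $\tau_n$, select a uniform node $v\in\tau_n$; then $\tau_{n+1}=\tau_n^*$ if $v=\varnothing$, and $\tau_{n+1}=\tau_n^v$ otherwise. We put $N_n=|\tau_n|$ and $\F_n=\sigma(\tau_0,\dots,\tau_n)$.

\subsection{Main results}

We begin with the size of the tree. The following is \cite[Proposition~1.1(a)]{BM}, where it is stated in the equivalent form with $N_n-1$ in place of $N_n$.

\begin{proposition}[Size]\label{prop:size}
For every integer $r\geq1$, as $n\to\infty$,
\[
\EE\big[(N_n/n)^r\big]\to\prod_{j=1}^r\frac{j-1+2^j}{j}.
\]
\end{proposition}

The original proof is already short. We include the statement only because it is the simplest case of our estimate, and the two theorems below do not depend on it. The first of these contains \cite[Theorem~1.3]{BM}, and adds a rate.

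\begin{theorem}[Degree distribution]\label{th:degree}
Let $U_j(n)$ count the nodes $v\in\tau_n$ with $d(v)=j$. For every $a\in(0,1)$, almost surely,
\[
\sup_{n\geq1}\; n^a\sum_{j\geq0}\Big(\frac{U_j(n)}{N_n}-\frac1{2^{j+1}}\Big)^2<\infty .
\]
In particular, $U_j(n)/N_n\to2^{-j-1}$ almost surely, for every $j\geq0$.
\end{theorem}

The limit is the one known for the tree without doublings, see Mahmoud and Smythe~\cite{MS} and Janson~\cite{Janson}. The proof in~\cite{BM} groups the large degrees together, writes the resulting vector as a stochastic approximation with random step sizes, and applies the theorem of Robbins and Siegmund~\cite{RS} to its squared distance from the limit. We keep the idea of making this squared distance an almost-supermartingale. However, we do not group the degrees, so that the sign of the drift follows from the Cauchy--Schwarz inequality. We also multiply by $N_n^a$, which removes the need to study the step sizes or to identify the limit of the supermartingale.

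The second theorem contains \cite[Theorem~1.4]{BM}. Throughout, we set
\[
c=1+\log2,\qquad \rho=\frac{1-\log2}{1+\log2}.
\]

\begin{theorem}[Height profile]\label{th:profile}
Fix $k\geq1$. Conditionally on $\tau_n$, let $u_n^{(1)},\dots,u_n^{(k)}$ be independent uniform nodes of $\tau_n$. Then, in distribution as $n\to\infty$,
\[
\left(\frac{|u_n^{(j)}|-\frac{2\log n}{1+\log2}}{\sqrt{\frac{\log n}{1+\log2}}}\right)_{1\leq j\leq k}
\Rightarrow\;(V+W_1,\dots,V+W_k),
\]
where $V,W_1,\dots,W_k$ are independent, $W_j\sim\mathcal N(0,1)$ for each $j$, and $V\sim\mathcal N(0,\rho^2)$.
\end{theorem}

The law of $V$ is not determined in~\cite{BM}. The proof given there combines a renewal-type central limit theorem for the number of doublings, a coupling of the marked nodes at different times, the martingale central limit theorem and a conditional Lindeberg theorem. It is written out for $k=1,2$ and outlined for $k\geq3$. We use none of these ingredients. Instead, we multiply the conditional characteristic function of the $k$ heights by $N_n^z$, and choose the complex number $z$ so that the product is nearly a martingale. This treats all $k$ at once.

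This argument adapts several classical ideas. Martingales built from the generating function of the heights go back to Biggins~\cite{Biggins} for branching random walks, and were applied to binary search trees by Jabbour-Hattab~\cite{JH} and by Chauvin, Drmota and Jabbour-Hattab~\cite{CDJH}. It is pointed out in~\cite{BM} that doublings destroy the branching property behind that method; the random weight $N_n^z$ is our way around this. Tuning one exponent so as to cancel the drift created by another is the device behind Wald's identity~\cite{Wald}. Powers of a Markov chain with rare large jumps are used to build martingales by Haas and Miermont~\cite{HM}; see also Bertoin and Kortchemski~\cite{BK} for the scaling limits of such chains. We need no result from these papers. Our only tools are the almost sure convergence of non-negative supermartingales, and L\'evy's continuity theorem: random vectors converge in distribution to $X$ if their characteristic functions converge pointwise to that of $X$.

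\medskip
Section~\ref{sec:step} contains the one-step estimate and the proof of Proposition~\ref{prop:size}. Theorems~\ref{th:degree} and~\ref{th:profile} are proved in Sections~\ref{sec:degree} and~\ref{sec:heights}, which can be read independently of each other. We do not revisit the two supplementary lower bounds of~\cite{BM}, on the maximal height and on the size of a tree that doubles at every node.

\section{A one-step estimate and the number of nodes}\label{sec:step}

Each step adds one node, and a doubling, which has conditional probability $1/N_n$, adds $N_n$ further nodes. Thus $\EE[N_{n+1}-N_n\mid\F_n]=2$, and
\begin{equation}\label{eq:size}
N_n\geq n+1,\qquad \EE[N_n]=2n+1 .
\end{equation}
This is all that the two theorems require about the size. Since $\tau_n$ takes finitely many values for each $n$, all expectations below are finite.

For a complex-valued function $f$ on trees, let
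\[
Lf(\tau)=\sum_{v\in\tau}\big(f(\tau^v)-f(\tau)\big),
\]
where the sum includes the root. The next lemma applies to statistics that change little when a leaf is added, and are roughly multiplied by a constant $\gamma$ when the tree doubles.

\begin{lemma}\label{lem:step}
Let $K\geq1$ and $\gamma,z\in\mathbb C$, with $|z|\leq K$. Suppose that, for every tree $\tau$ and every $v\in\tau$,
\begin{equation}\label{eq:hyp}
|f(\tau)|\leq K,\qquad
|f(\tau^v)-f(\tau)|\leq\frac K{|\tau|},\qquad
|f(\tau^*)-\gamma f(\tau)|\leq\frac K{|\tau|}.
\end{equation}
Then $Z_n=N_n^zf(\tau_n)$ satisfies
\[
\EE[Z_{n+1}-Z_n\mid\F_n]
=N_n^{z-1}\Big((z+2^z\gamma-1)f(\tau_n)+Lf(\tau_n)+\OO(1/N_n)\Big),
\]
where the implicit constant is deterministic and depends only on $K$.
\end{lemma}

\begin{proof}
Condition on $\tau_n=\tau$ and write $N=|\tau|$. If a leaf is added at $v$, then $(Z_{n+1}-Z_n)/N^z$ equals
\begin{equation}\label{eq:leaf}
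\Big(1+\frac1N\Big)^zf(\tau^v)-f(\tau)=f(\tau^v)-f(\tau)+\frac zNf(\tau)+\OO(N^{-2}).
\end{equation}
If the tree doubles, it equals
\begin{equation}\label{eq:double}
\Big(2+\frac1N\Big)^zf(\tau^*)-f(\tau)=(2^z\gamma-1)f(\tau)+\OO(N^{-1}).
\end{equation}
The sum of~\eqref{eq:leaf} over all $v\in\tau$ is $Lf(\tau)+zf(\tau)+\OO(N^{-1})$. This remains true if we omit $v=\varnothing$, since each term is $\OO(N^{-1})$. Now add~\eqref{eq:double} and multiply by $1/N$, the probability of each outcome.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:size}]
Take $f\equiv1$, $\gamma=1$ and $z=K=r$ in Lemma~\ref{lem:step}. As $N_n>n$, we obtain the recursion used in~\cite{BM}:
\[
\EE[N_{n+1}^r]-\EE[N_n^r]=\big(r-1+2^r+\OO(1/n)\big)\EE[N_n^{r-1}].
\]
Summing over $n$, we see that $\EE[N_n^{r-1}]\sim bn^{r-1}$ implies $\EE[N_n^r]\sim\frac{r-1+2^r}{r}\,bn^r$. The claim follows by induction, starting from $\EE[N_n^0]=1$.
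\end{proof}

\section{The degrees: proof of Theorem~\ref{th:degree}}\label{sec:degree}

We work in the real Hilbert space $\ell^2$, with standard basis $(e_j)_{j\geq0}$, and let $S$ be the isometry defined by $Se_j=e_{j+1}$. The vector $\pi=(2^{-j-1})_{j\geq0}$ satisfies $e_0+S\pi=2\pi$. For a tree $\tau$ with $N$ nodes, set
\[
p=p(\tau)=\frac1N\sum_{u\in\tau}e_{d(u)},\qquad x=p-\pi,\qquad f(\tau)=\|x\|^2 .
\]
Thus $f(\tau_n)$ is the sum that appears in the theorem.

\begin{proof}[Proof of Theorem~\ref{th:degree}]
The two operations act on $p$ by
\[
\delta_v:=p(\tau^v)-p=\frac{e_0+e_{d(v)+1}-e_{d(v)}-p}{N+1},
\qquad
p(\tau^*)-p=\frac{e_2-p}{2N+1}.
\]
Probability vectors have norm at most $1$, so both increments have norm at most $4/N$, and $\|x\|\leq2$ for every tree. Hence~\eqref{eq:hyp} holds with $\gamma=1$ and $K=16$. Moreover,
\[
\sum_{v\in\tau}\delta_v=\frac N{N+1}(e_0+Sp-2p)=\frac N{N+1}(Sx-2x).
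\]
Since $\langle x,Sx\rangle\leq\|x\|^2$, it follows that
\[
Lf(\tau)=\sum_{v\in\tau}\big(2\langle x,\delta_v\rangle+\|\delta_v\|^2\big)
=2\langle x,Sx-2x\rangle+\OO(1/N)\leq-2f(\tau)+\OO(1/N).
\]

Now apply Lemma~\ref{lem:step} with $z=a\in(0,1)$. Because $a+2^a-1\leq2$, there is a constant $C$ such that $Z_n=N_n^af(\tau_n)$ satisfies
\[
\EE[Z_{n+1}-Z_n\mid\F_n]\leq CN_n^{a-2}\leq C(n+1)^{a-2}.
\]
The right-hand side is summable, so $Z_n+C\sum_{m\geq n}(m+1)^{a-2}$ is a non-negative supermartingale. It therefore converges almost surely to a finite limit, and in particular is almost surely bounded. As $n^af(\tau_n)\leq Z_n$, the theorem follows.
\end{proof}

\section{The heights: proof of Theorem~\ref{th:profile}}\label{sec:heights}

\subsection{The characteristic function of the heights}

Let $\theta=(\theta_1,\dots,\theta_k)\in\mathbb R^k$ and $\sigma=\theta_1+\dots+\theta_k$. For a tree $\tau$, we now set
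\[
\phi_j(\tau)=\frac1{|\tau|}\sum_{u\in\tau}\e^{\ii\theta_j|u|},
\qquad
f(\tau)=\prod_{j=1}^k\phi_j(\tau).
\]
Since the $k$ nodes are independent and uniform given $\tau_n$,
\begin{equation}\label{eq:cf}
\EE[f(\tau_n)]=\EE\Big[\exp\Big(\ii\sum_{j=1}^k\theta_j|u_n^{(j)}|\Big)\Big].
\end{equation}

\begin{lemma}\label{lem:drift}
Let $z\in\mathbb C$ with $|z|\leq1$, and put
\[
Z_m=N_m^zf(\tau_m),\qquad
\psi=z+(2^z\e^{\ii\sigma}-1)+\sum_{j=1}^k(\e^{\ii\theta_j}-1).
\]
There is a constant $C_k$, depending only on $k$, such that for all $m\geq0$,
\[
\big|\EE[Z_{m+1}]-\EE[Z_m]\big|\leq(m+1)^{\Re z}\Big(\frac{|\psi|}{m+1}+\frac{C_k}{(m+1)^2}\Big).
\]
\end{lemma}

\begin{proof}
Let $N=|\tau|$. The leaf added to form $\tau^v$ has height $|v|+1$, while a doubling raises both copies of $\tau$ by one level and adds a node of height $0$. Hence
\[
\phi_j(\tau^v)-\phi_j(\tau)=\frac{\e^{\ii\theta_j(|v|+1)}-\phi_j(\tau)}{N+1},
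\qquad
\phi_j(\tau^*)-\e^{\ii\theta_j}\phi_j(\tau)=\frac{1-\e^{\ii\theta_j}\phi_j(\tau)}{2N+1}.
\]
Both differences have modulus at most $2/N$, and $|\phi_j|\leq1$. Changing the factors of $f$ one at a time, we get~\eqref{eq:hyp} with $\gamma=\e^{\ii\sigma}$ and $K=2k$. Expanding the product also gives
\[
f(\tau^v)-f(\tau)=\sum_{j=1}^k\big(\phi_j(\tau^v)-\phi_j(\tau)\big)\prod_{h\neq j}\phi_h(\tau)+\OO(N^{-2}),
\]
with a constant depending only on $k$. We sum this over $v\in\tau$. Since
\[
\sum_{v\in\tau}\big(\phi_j(\tau^v)-\phi_j(\tau)\big)=\frac N{N+1}(\e^{\ii\theta_j}-1)\phi_j(\tau),
\]
the result is $Lf(\tau)=\sum_j(\e^{\ii\theta_j}-1)f(\tau)+\OO(1/N)$. By Lemma~\ref{lem:step},
\[
\EE[Z_{m+1}-Z_m\mid\F_m]=N_m^{z-1}\big(\psi f(\tau_m)+\OO(1/N_m)\big).
\]
The claim follows, because $|f|\leq1$, $\Re z\leq1$ and $N_m\geq m+1$.
\end{proof}

\subsection{The choice of the exponent}

It remains to choose $z$ so that $\psi$ vanishes to second order in $\theta$.

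\begin{proof}[Proof of Theorem~\ref{th:profile}]
Fix $t\in\mathbb R^k$ and let $Q=\sum_jt_j^2+\rho^2(\sum_jt_j)^2$, so that $\e^{-Q/2}$ is the characteristic function of $(V+W_1,\dots,V+W_k)$ at $t$. For $n\geq2$, take
\[
\ell=\frac{\log n}c,\qquad
\theta_j=\frac{t_j}{\sqrt\ell},\qquad
z=\frac1c\Big(-2\ii\sigma+\frac Q{2\ell}\Big).
\]
These parameters depend on $n$, and hence so do $\sigma$, $f$, $\psi$ and the whole sequence $(Z_m)_{m\geq0}$. From now on, implicit constants depend only on $k$ and $t$. We have $z=\OO(\ell^{-1/2})$, and we assume $n$ large enough that $|z|\leq1$. Note that
\begin{equation}\label{eq:nz}
\Re z\geq0,\qquad n^z=\e^{-2\ii\sigma\ell+Q/2},\qquad n^{\Re z}=\e^{Q/2}.
\end{equation}

Since $1-2(\log2)/c=\rho$, we have $z\log2+\ii\sigma=\ii\rho\sigma+\OO(1/\ell)$. Expanding the exponentials in $\psi$ to second order thus gives
\begin{align*}
\psi&=z+\Big(z\log2+\ii\sigma-\frac{\rho^2\sigma^2}2\Big)+\Big(\ii\sigma-\frac12\sum_{j=1}^k\theta_j^2\Big)+\OO(\ell^{-3/2})\\
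&=cz+2\ii\sigma-\frac Q{2\ell}+\OO(\ell^{-3/2})=\OO(\ell^{-3/2}).
\end{align*}
Fix an integer $M\geq1$, and sum the bound of Lemma~\ref{lem:drift} over $M\leq m<n$. In this range $(m+1)^{\Re z}\leq\e^{Q/2}$ by~\eqref{eq:nz}, so
\[
\big|\EE[Z_n]-\EE[Z_M]\big|\leq\e^{Q/2}\Big(|\psi|\log n+\frac{C_k}M\Big)=\OO\Big(\frac1{\sqrt\ell}+\frac1M\Big).
\]
As $n\to\infty$, both $\theta$ and $z$ tend to $0$, and $\tau_M$ takes finitely many values, so $\EE[Z_M]\to1$. Letting first $n$ and then $M$ tend to infinity, we conclude that
\begin{equation}\label{eq:wald}
\EE[Z_n]=\EE\big[N_n^zf(\tau_n)\big]\to1 .
\end{equation}

Finally, we replace $N_n$ by $n$. By~\eqref{eq:size}, \eqref{eq:nz} and $\Re z\leq1$,
\[
\EE\big|N_n^z-n^z\big|=\EE\Big|\int_n^{N_n}zy^{z-1}\,\mathrm dy\Big|
\leq|z|\,n^{\Re z-1}\,\EE[N_n-n]\leq2|z|\,\e^{Q/2}\to0 .
\]
As $|f|\leq1$, it follows from~\eqref{eq:wald} that $n^z\,\EE[f(\tau_n)]\to1$. By~\eqref{eq:cf} and~\eqref{eq:nz}, this says that
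\[
\EE\Big[\exp\Big(\ii\sum_{j=1}^kt_j\,\frac{|u_n^{(j)}|-2\ell}{\sqrt\ell}\Big)\Big]\to\e^{-Q/2}.
\]
This holds for every $t\in\mathbb R^k$, and L\'evy's continuity theorem completes the proof.
\end{proof}

\begin{remark}
The following informal picture, which is not needed for the proof, explains the value of $\rho$. Let $P_0,\dots,P_k$ be independent Poisson processes of rate $1$. Then $\psi$ is the Laplace exponent, at $(z,\ii\theta_1,\dots,\ii\theta_k)$, of the L\'evy process
\[
\big(s+P_0(s)\log2,\;P_0(s)+P_1(s),\;\dots,\;P_0(s)+P_k(s)\big)_{s\geq0}.
\]
Here $P_0$ stands for the doublings, the first coordinate for the logarithm of the size, and the others for the $k$ heights. One extra doubling raises every height by $1$. It also brings forward by $(\log2)/c$ the moment at which a given size is reached, and heights grow at mean speed $2$. Its net effect is therefore $1-2(\log2)/c=\rho$.
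\end{remark}

\end{document}
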